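# The optimal upper bound on the number of scattering poles for a scatterer of given shape

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and Main Results

Consider a self-adjoint black box operator $P$ in $\mathbf R^n$, $n\ge3$ odd, that agrees with $-\Delta$ outside a compact set $K$. We say that $P$ is *supported in* $K$, see section 2. Write $N(r)$ for the number of its resonances in $|\lambda|\le r$, $s(\lambda)$ for the scattering determinant, and $\sigma=(2\pi i)^{-1}\log s$ for the scattering phase. Put

$$M(r)=n\int_0^r\frac{N(t)}t\,dt,\qquad \Theta(r)=2n\int_0^r\frac{\sigma(t)}t\,dt .$$

The term $\Theta$ is well understood. In the classical situations $\sigma(r)=\beta r^n+o(r^n)$ with a Weyl constant $\beta$, so $\Theta(r)=2\beta r^n+o(r^n)$. For potentials, $\Theta(r)=O(r^{n-1})$.

The bound $N(r)=O(r^n)$ is due to Melrose [M], Zworski [Z2], Vodev [V], and Sjöstrand and Zworski [SjZ]. Stefanov [S] made the constant explicit. He showed that if $K\subset B(0,R_0)$, then

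$$M(r)\le\Theta(r)+c_nR_0^nr^n+o(r^n),\tag{1}$$

where

$$c_n=\frac{2n}{\pi(n-2)!}\int_{\Im z>0}\frac{[-\Re\rho]_+(z)}{|z|^{n+2}}\,dx\,dy,\qquad \rho(z)=\log\frac{1+\sqrt{1-z^2}}z-\sqrt{1-z^2}.$$

(In [S, Theorem 2], $\Theta$ is expressed through the counting function $N^\sharp$ of a reference operator.) Equality holds for the sphere and for radial potentials with a jump at $|x|=R_0$, see [Z3], [S].

For potentials, Dinh and Vu [DV] reduced the remainder in (1) to $O(r^{n-1}\log r)$. Building on work of Christiansen [C], they also proved that $N(r)=c_nR_0^nr^n+O(r^{n-3/16+\epsilon})$ for generic potentials in the ball. See [DN] for the distribution of these resonances, and Cunningham [Cu] for Baire genericity and even dimensions. All these results see $K$ only through a ball containing it. For potentials supported in a general $K$ with interior points, the generic order of growth was known to be $n$ [CH].

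In this paper we determine the optimal bound for a given $K$. We begin with an explicit estimate. Let $a>0$ be the diameter of $K$, let $\operatorname{ch}K$ be its convex hull, and denote by $X_t$ the closed $t$-neighborhood of a set $X$. Let $\varrho(t)$ be the radius of the sphere with the same area as the boundary of $(\operatorname{ch}K)_t$. Set

$$g_K(\nu,\theta)=\frac a2\sin\theta-\int_0^\infty\Big(\Re\sqrt{\nu^2\varrho(t)^{-2}-e^{2i\theta}}-\sin\theta\Big)dt,$$

$$A^*(K)=\frac{2n}{\pi(n-2)!}\int_0^\pi\!\!\int_0^\infty[g_K(\nu,\theta)]_+\,\nu^{n-2}\,d\nu\,d\theta .$$

Square roots are taken with positive real part.

**Theorem 1** *Let $P$ be supported in an arbitrary compact set $K$ of diameter $a>0$. Then*

$$M(r)\le\Theta(r)+A^*(K)r^n+o(r^n).$$

*Moreover, $A^*(K)\le c_n(a/2)^n$, with equality only if $\operatorname{ch}K$ is a ball.*

Thus $R_0$ in (1) can be replaced by half the diameter, which is the quantity governing the one-dimensional asymptotics [Z1]. The improvement over (1) is strict unless $\operatorname{ch}K$ is a ball. For a regular tetrahedron, passing from $R_0$ to $a/2$ already multiplies the constant by $(2/3)^{3/2}\approx0.54$. (In [Cu, (1.2)] the bound of [DV] is quoted in terms of the diameter, but the theorem cited there assumes that the support lies in a ball of radius $a/2$.)

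The optimal bound is given by a determinant of Fekete type. Let $\Phi(x)$ be the mean of $e^{ix\cdot\omega}$ over $\omega\in S^{n-1}$. If $n=3$, then $\Phi(\lambda x)=\sin(\lambda|x|)/(\lambda|x|)$. Define

$$D_K(\lambda)=\sup_{p\ge0}\ \max_{x_1,\dots,x_p\in K}\Big|\det\big(\Phi(\lambda(x_i-x_k))\big)_{i,k=1}^p\Big|,\tag{2}$$

where the empty determinant is $1$, and

$$M_K(r)=\frac n{2\pi}\int_0^\pi\log D_K(re^{i\theta})\,d\theta,\qquad A(K)=\limsup_{r\to\infty}\frac{M_K(r)}{r^n}.$$

We say that $K$ has the *cone property* if there are $h,\kappa>0$ such that for each $x\in K$ some unit vector $e$ satisfies $\overline{B(x+te,\kappa t)}\subset K$ for $0<t\le h$. Convex bodies, closures of bounded Lipschitz domains, and finite unions of such sets have this property. Our main result is the following.

**Theorem 2** *Let $K$ be compact with the cone property.*

*(a) For every $P$ supported in $K$,*

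$$M(r)\le\Theta(r)+M_K(r)+O(r^{n-1}\log r).$$

*(b) There is a real $V_0\in C^\infty(\mathbf R^n)$, supported in $K$, such that for $P=-\Delta+V_0$,*

$$M(r)=M_K(r)+O(r^{n-1}\log^5r).\tag{3}$$

*If $V\in L^\infty$ is any real potential supported in $K$, then (3) also holds for $(1-t)V+tV_0$, for almost every $t\in\mathbf R$.*

*In particular, $A(K)$ is the smallest constant $A$ such that $M(r)\le\Theta(r)+Ar^n+o(r^n)$ for all $P$ supported in $K$.*

Even for the ball, this improves the exponent $3/16$ of [DV], and it gives potentials without a jump that obey the Weyl law.

**Corollary 1** *If $K=\overline{B(0,R_0)}$, the potentials in Theorem 2(b) satisfy*

$$N(r)=c_nR_0^nr^n+O(r^{n-1/2}\log^{5/2}r).$$

*They include a $C^\infty$-dense subset of the real smooth potentials supported in $K$.*

One would like to have the upper bounds for $N$ in place of $M$. For black boxes this is impossible.

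**Theorem 3** *There is a $P$ supported in $\overline{B(0,1)}$ with $\sigma(r)\le0$ for all $r>0$ and $\limsup N(r)/r^n>c_n$.*

We do not know whether this can happen for a potential. We also do not prove that $M_K(r)/r^n$ converges for general $K$. Formula (3) holds for all large $r$ in any case.

The use of subharmonicity in a parameter of the potential comes from [C] and [DV]. Those papers start from a radial potential with known resonances, and we have to construct a substitute for it. Random multiplicative perturbations were used by Sjöstrand [Sj] to obtain a semiclassical Weyl law for resonances, and, like him, we rely on the symmetry of the operator under transposition. The algebraic part of Proposition 1 is the maximal volume argument of Mehrmann and Poloni [MP].

## 2 The scattering determinant in the black box setting

We assume that $P$ is bounded below and satisfies the hypotheses of [SjZ] for some ball, with $N^\sharp(r)=O(r^n)$. It is *supported in $K$* if the following hold:

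- its Hilbert space is $\mathcal H_K\oplus L^2(\mathbf R^n\setminus K)$;
- outside $K$, each $u$ in the domain is in $H^2_{\rm loc}$ and $Pu=-\Delta u$;
- the domain contains all $H^2$ functions vanishing near $K$.

From now on $\lambda=re^{i\theta}$, $0<\theta<\pi$, $r$ is large, and

$$\epsilon=r^{-2}.$$

We denote by $T$ the operator with kernel $\Phi(\lambda(x-y))$ on the $L^2$ space indicated, and by $\mu_1\ge\mu_2\ge\dots$ the characteristic values of an operator.

We use three known facts. The first is the Jensen type formula [S, Lemma 2]

$$M(r)=\Theta(r)+\frac n{2\pi}\int_0^\pi\log|s(re^{i\theta})|\,d\theta+O(\log r).\tag{4}$$

For real potentials, $\sigma'(r)=O(r^{n-2})$, see [C, Lemma 3.1], which gives $\Theta(r)=O(r^{n-1})$.

The second concerns a bounded, possibly complex, potential $V$ vanishing outside a set $U\subset K$. By [DZ, §3.7], its scattering determinant is

$$s_V(\lambda)=\det(I+\gamma B_VT)\ \text{ on }L^2(U),\qquad B_V=(I+VR_0(\lambda))^{-1}V.\tag{5}$$

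Here $\gamma$ is a nonzero constant times $\lambda^{n-2}$, and the free resolvent $R_0(\lambda)$ is $O(1/r)$ on $L^2(K)$. So for $V$ in a bounded subset of $L^\infty(K)$ and $r$ large, $s_V(\lambda)$ is holomorphic in $V$, and $\|B_V-V\|\le C\|V\|_\infty^2/r$.

The third is the representation [S, (21)] of the scattering matrix,

$$S(\lambda)=I+\mathrm{const}\cdot\lambda^{n-2}\,\mathbf E_-(\lambda)[\Delta,\chi_2]R(\lambda)[\Delta,\chi_1]\,{}^t\mathbf E_+(\lambda).\tag{6}$$

Here $R(\lambda)=(P-\lambda^2)^{-1}$, and $\mathbf E_\pm$ has kernel $e^{\pm i\lambda\omega\cdot x}$. The derivation of (6) requires of $\chi_j\in C_0^\infty$ only that $\chi_1=1$ near $K$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$.

**Lemma 1** *If $P$ is supported in $K$, then $s(\lambda)=\det(I+BT)$ on $L^2(K_\epsilon)$, with $\|B\|\le r^C/\sin\theta$.*

*Proof:* Take $\chi_j=1$ on $K_{(2j-1)\epsilon/5}$, supported in $K_{2j\epsilon/5}$, with $\partial^\alpha\chi_j=O(\epsilon^{-|\alpha|})$. Since ${}^t\mathbf E_+\mathbf E_-$ is a multiple of $T$, we get the formula with $B=\mathrm{const}\cdot\lambda^{n-2}[\Delta,\chi_2]R(\lambda)[\Delta,\chi_1]$.

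Let $U_j$ be the $\epsilon/10$-neighborhood of $\operatorname{supp}\nabla\chi_j$. By interior estimates,

$$\|[\Delta,\chi_j]u\|\le C\epsilon^{-2}\|u\|_{L^2(U_j)}+C\|\Delta u\|_{L^2(U_j)}.$$

The spectral theorem gives $\|R(\lambda)\|\le C/\sin\theta$. Hence $[\Delta,\chi_1]R(\lambda)^*$ and its adjoint are $O(r^4/\sin\theta)$. Finally, $u=R(\lambda)[\Delta,\chi_1]f$ solves $-\Delta u=\lambda^2u$ in $U_2$, so $\|[\Delta,\chi_2]u\|\le Cr^4\|u\|$. $\square$

## 3 Preliminary results

**Lemma 2** *Let $\mathfrak m$ be a measure of mass $|\mathfrak m|$ on a fixed ball $B(0,R)$. For $r\ge1$ and any $|\lambda|\le r$, we have on $L^2(\mathfrak m)$*

$$\mu_j(T)\le|\mathfrak m|\exp\big(Cr-cj^{1/(n-1)}\big).\tag{7}$$

*Proof:* The kernel of $T$ is the mean of $e^{i\lambda x\cdot\omega}e^{-i\lambda y\cdot\omega}$. Replace the first factor by its Taylor polynomial of degree less than $q$. This changes the kernel by at most $e^{Rr}\sum_{k\ge q}(Rr)^k/k!\le e^{4Rr-q}$. The new operator factors through the polynomials of degree less than $q$ on $S^{n-1}$, so its rank is at most $Cq^{n-1}$. $\square$

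Apply (7) to the counting measure on $x_1,\dots,x_p$. The determinant in (2) is then at most $\exp(Cpr+p\log p-c'p^{n/(n-1)})$ in modulus. This is less than $1$ if $p>C_0r^{n-1}$, with a suitable $C_0$. Consequently, $\log D_K$ is continuous, subharmonic and even, and $0\le\log D_K\le Cr^n$. In particular, $M_K$ is nondecreasing.

**Lemma 3** *Let $K$ have the cone property. If $F$ is entire in $\mathbf C^n$, $|F(z)|\le e^{C_1r(1+|z|)}$, and $|F|\le1$ on $K$, then $|F|\le C(C_1,K)$ on $K_{2\epsilon}$.*

*Proof:* For $x\in K_{2\epsilon}$ there is a unit vector $e$ with $x+te\in K$ for $t\in J=[2\epsilon/\kappa,h]$. In the slit disc $\{|t|<2h\}\setminus J$, the point $0$ is at distance $O(\epsilon)$ from the slit. The harmonic measure of the circle at $0$ is therefore $O(\sqrt\epsilon)=O(1/r)$. Apply the two constants theorem to $t\mapsto F(x+te)$. $\square$

**Lemma 4** *Let $u\le0$ be subharmonic in $|z|<2$, with $u(0)\ge-b$, $b>0$. Let $\Gamma$ be the unit circle or a segment in the unit disc. Then $\int_\Gamma e^{-cu/b}|dz|\le C$ with absolute constants $c,C>0$.*

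*Proof:* Write $-u$ as the sum of a nonnegative harmonic function and the Green potential of a measure. Let $\mathfrak m$ be the part of that measure in $|w|\le3/2$. Evaluating at $0$ gives $|\mathfrak m|\le Cb$. Harnack's inequality, applied to the remaining terms, gives

$$-u(z)\le Cb+\int\log\frac4{|z-w|}\,d\mathfrak m(w),\qquad|z|\le1.$$

Choose $c$ with $c|\mathfrak m|/b\le1/2$. The claim follows from Jensen's inequality and the bound $\int_\Gamma|z-w|^{-1/2}|dz|\le C$. $\square$

## 4 Extremal points and an upper bound on the scattering determinant

In sections 4–6, $K$ has the cone property. Given $0<\eta\le1$, choose $p$ and $x_1,\dots,x_p\in K$ maximizing $\eta^p|\det G|$, where $G=(\Phi(\lambda(x_i-x_k)))$. The maximum is at least $1$. By section 3,

$$p\le C_0r^{n-1},\qquad\eta^p|\det G|\ge\eta^{C_0r^{n-1}}D_K(\lambda).\tag{8}$$

Let $\phi(x)$ be the column with entries $\Phi(\lambda(x-x_k))$, and set

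$$\ell(x)=G^{-1}\phi(x),\qquad Z(x,y)=\Phi(\lambda(x-y))-{}^t\ell(x)\,G\,\ell(y).$$

Then $\ell_i(x_k)=\delta_{ik}$, and $Z$ vanishes if one of its arguments is some $x_k$. With $Lf=\int\ell f$, we have the operator identity

$$T={}^tL\,G\,L+Z.\tag{9}$$

**Proposition 1** *We have $\|G^{-1}\|\le2p\eta$. For $x,y\in K_\epsilon$, uniformly in $\eta$ and $\lambda$,*

$$|\ell_k|\le C,\qquad|\nabla\ell_k|\le Cr^2,\qquad|Z|\le C/\eta,\qquad|\nabla_x\nabla_yZ|\le Cr^4/\eta .$$

*Proof:* Put $H=G^{-1}$, and let $x,y\in K$. We modify the configuration and compute the quotient of the new determinant by $\det G$, using the Schur complement formula and the symmetry of $G$. Maximality bounds the quotient as follows.

| Modification | Quotient | Bound on its modulus |
|---|---|---|
| remove $x_k$ | $H_{kk}$ | $\eta$ |
| remove $x_i,x_k$ | $H_{ii}H_{kk}-H_{ik}^2$ | $\eta^2$ |
| add $x$ | $Z(x,x)$ | $\eta^{-1}$ |
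| add $x,y$ | $Z(x,x)Z(y,y)-Z(x,y)^2$ | $\eta^{-2}$ |
| replace $x_k$ by $x$ | $H_{kk}Z(x,x)+\ell_k(x)^2$ | $1$ |

Hence $|H_{ik}|/\eta$, $\eta|Z(x,y)|$ and $|\ell_k(x)|$ are all at most $\sqrt2$.

By the bound on $H$, the entire functions $\ell_k$ and $\eta Z$ satisfy the growth condition of Lemma 3 in each variable. That lemma, applied to one variable at a time, shows that they are bounded on $K_{2\epsilon}$. They solve the Helmholtz equation in each variable, so interior estimates on balls of radius $\epsilon\le1/r$ give the bounds on the derivatives. $\square$

**Proposition 2** *Let $\mathfrak m$ be a measure on $K_\epsilon$ of mass $O(1)$, and let $b\ge r$. Then on $L^2(\mathfrak m)$,*

$$\sum_j\log(1+b\mu_j(T))\le\log D_K(\lambda)+C(r+\log b)^{n-1}\log b.$$

*By Weyl's inequality, the same bound holds for $\log|\det(I+BT)|$ if $\|B\|\le b$.*

*Proof:* Take $\eta=1$. Then $|\det G|=D_K(\lambda)$, $\|L\|^2\le Cp$, $\|Z\|\le C$, and $\mu_j(G)\ge1/(2p)$. By (9),

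$$1+b\mu_j(T)\le Cbp^2\mu_j(G)\quad(j\le p),\qquad 1+b\mu_j(T)\le Cb\quad(j>p).$$

Use these bounds for $j\le C'(r+\log b)^{n-1}$. If $C'$ is large, (7) shows that the remaining terms add up to $O(1)$. $\square$

## 5 A lower bound on the scattering determinant

We next show that, for each single $\lambda$, a very small potential nearly attains this bound. Fix $\psi\in C_0^\infty((0,1)^n)$ with $0\le\psi\le1$, $\psi\not\equiv0$. Let $\psi_Q$ be its rescaled copy on a dyadic cube $Q$. Choose the integer $m$ so that $\delta=2^{-m}$ satisfies $r^{-n-2}/2<\delta\le r^{-n-2}$.

**Proposition 3** *For $0<v\le1$ there are distinct dyadic cubes $Q_1,\dots,Q_p\subset K$ of side $\delta$, with $p\le C_0r^{n-1}$, such that $V=v\sum\psi_{Q_k}$ satisfies*

$$\log|s_V(\lambda)|\ge\log D_K(\lambda)-Cr^{n-1}\log(r/v).$$

*Proof:* Set $w=v\delta^n\int\psi$ and $\eta=|\gamma|wr^{-n}$, and take the points $x_k$ of section 4 for this $\eta$. If $p=0$, the claim follows from (8). Otherwise, the cone property gives dyadic cubes $Q_k\subset K\cap B(x_k,C\delta)$ of side $\delta$. By Proposition 1,

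$$|\ell_i-\delta_{ik}|\le Cr^2\delta\ \text{ on }Q_k,\qquad|Z|\le Cr^4\delta^2/\eta\ \text{ on }Q_i\times Q_k.$$

The first inequality shows that the cubes are distinct.

We work on $L^2(U)$, $U=\bigcup Q_k$. Let $L_0f=(\int_{Q_k}f)_k$ and $B=\gamma B_V$. Then $\|L_0\|=\delta^{n/2}$ and $L_0V\,{}^tL_0=wI$. Estimating Hilbert–Schmidt norms, we get

$$\|L-L_0\|\le Cpr^2\delta\cdot\delta^{n/2}\le\frac Cr\,\delta^{n/2},\qquad\|BZ\|\le C|\gamma|v\cdot p\delta^n\cdot\frac{r^4\delta^2}\eta\le Cr^{2n+3}\delta^2\le\frac Cr .$$

Also, $\|G^{-1}\|\le2p\eta\le C|\gamma|w/r$ and $\|B-\gamma V\|\le C|\gamma|v/r$. By (5) and (9),

$$s_V(\lambda)=\det(I+BZ)\,\det G\,\det\big(G^{-1}+L(I+BZ)^{-1}B\,{}^tL\big).$$

The last matrix equals $\gamma w(I+O(1/r))$. Its determinant therefore has modulus at least $(|\gamma|w/2)^p\ge\eta^p$.

To treat the first factor, note that $\mu_j(BZ)\le1/2$, and that $\mu_{j+p}(BZ)\le\|B\|\mu_j(T)$ by (9). By (7), the trace norm of $BZ$ is $O(r^{n-1})$. Hence $|\det(I+BZ)|\ge e^{-Cr^{n-1}}$. We conclude by (8), since $\log(1/\eta)\le C\log(r/v)$. $\square$

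## 6 Proof of Theorem 2 and Corollary 1

*Proof of Theorem 2(a):* Apply Lemma 1 and Proposition 2 with $b=r^C/\sin\theta$. The integral of $(r+\log b)^{n-1}\log b$ over $0<\theta<\pi$ is $O(r^{n-1}\log r)$. Now use (4). $\square$

*Proof of Theorem 2(b):* By (5) and Proposition 2 with $b=r^n$, there is a $C_2$ such that

$$u_\lambda(V):=\log|s_V(\lambda)|-\log D_K(\lambda)-C_2r^{n-1}\log r\le0$$

for complex $V$ in any bounded subset of $L^\infty(K)$, once $r$ is large. Let $\bar u_r(V)$ be the mean of $u_\lambda(V)$ over $0<\theta<\pi$. Both functions are subharmonic along complex lines in that subset. Call $V$ *$q$-good* if $\bar u_r(V)\ge-Cr^{n-1}\log^qr$ for some $C$ and all large integers $r$.

We first find a complex good potential. Let

$$W=\sum_{m\ge1}e^{-m^2}\sum_Q\zeta_Q\psi_Q,$$

where the inner sum runs over the dyadic cubes $Q\subset K$ of side $2^{-m}$. The $\zeta_Q$ are independent and uniformly distributed in the unit disc. Then $W$ is smooth, supported in $K$, and $|W|\le1$.

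Fix $\lambda$, and let $V_\lambda$ be given by Proposition 3 with $v=r^{-n}e^{-m^2}$. Since $m=O(\log r)$,

$$u_\lambda(V_\lambda)\ge-b_r,\qquad b_r:=Cr^{n-1}\log^2r.$$

Let $W'$ be $W$ with the coefficients $\zeta_{Q_1},\dots,\zeta_{Q_p}$ multiplied by $1+r^{-n}$. In $V_\lambda+W'$, each of these coefficients is uniformly distributed in the disc $|\zeta-r^{-n}|\le1+r^{-n}$, which contains the unit disc. So the law of $W$ is at most $(1+r^{-n})^{2p}\le2$ times the law of $V_\lambda+W'$. Moreover, $e^{i\varphi}W'$ has the same law as $W'$. Lemma 4, applied to $z\mapsto u_\lambda(V_\lambda+zW')$, gives

$$\mathbb E\,e^{-cu_\lambda(W)/b_r}\le2\,\mathbb E\int_0^{2\pi}e^{-cu_\lambda(V_\lambda+e^{i\varphi}W')/b_r}\,\frac{d\varphi}{2\pi}\le C.$$

This is uniform in $\theta$, so by convexity $\mathbb E\,e^{-c\bar u_r(W)/b_r}\le C$. The probability that $\bar u_r(W)<-(2/c)b_r\log r$ is therefore $O(r^{-2})$. By the Borel–Cantelli lemma, $W$ is almost surely $3$-good. Fix such a $W$.

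Next, suppose that $V_1$ is $q$-good and $V_2\in L^\infty(K)$. Apply Lemma 4, after rescaling, to $z\mapsto\bar u_r(V_1+zV_2)$ on a bounded segment. The same Borel–Cantelli argument shows that $V_1+zV_2$ is $(q+1)$-good for almost every $z$ on any given straight line in $\mathbf C$.

Taking $V_1=W$, $V_2=\Im W$, and the line $\mathbf R-i$, we obtain a real, smooth, $4$-good potential $V_0$. Taking $V_1=V_0$, $V_2=V-V_0$, and the line $\mathbf R$, we see that $(1-t)V+tV_0$ is $5$-good for almost every real $t$.

For a real $5$-good potential, (4) gives $M(r)\ge M_K(r)-Cr^{n-1}\log^5r$ for large integers $r$. This extends to all large $r$, because $M_K$ is nondecreasing and $M(r+1)-M(r)=O(r^{n-1})$. Together with (a), this proves (3). $\square$

*Proof of Corollary 1:* By scaling, let $R_0=1$. By [DV, Theorem 3.1], $M(r)\le c_nr^n+O(r^{n-1}\log r)$. We need a matching lower bound on $M_K$.

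Let $\nu=l+n/2-1$, and let

$$m(l)=\frac{2\nu^{n-2}}{(n-2)!}+O(\nu^{n-3})$$

be the dimension of the space of spherical harmonics of degree $l$. By the Funk–Hecke formula, $T$ acts on this subspace of $L^2(S^{n-1})$ as a fixed constant times $\lambda^{2-n}J_\nu(\lambda)^2$. Olver's uniform expansions [O], see [S, (33)–(37)], give

$$\log_+|J_\nu(\lambda)|\ge[-\nu\Re\rho(\lambda/\nu)]_+-C\log r$$

for $\nu\ge\nu_0$, uniformly in $\theta$. Indeed, there is nothing to prove unless $-\nu\Re\rho\ge C\log r$, and then one exponential dominates in the Airy function.

The first term on the right is nonincreasing in $\nu$, is at most $r$, and vanishes for $\nu\ge Cr$. Apply Proposition 2 to the surface measure with $b=r^n$, and compare the sum with an integral. This yields

$$\log D_K(\lambda)\ge\frac4{(n-2)!}\int_0^\infty[-\nu\Re\rho(\lambda/\nu)]_+\,\nu^{n-2}d\nu-Cr^{n-1}\log r.$$

Integrating in $\theta$, we get $M_K(r)\ge c_nr^n-Cr^{n-1}\log r$. So (3) becomes $M(r)=c_nr^n+O(r^{n-1}\log^5r)$. It remains to take $\alpha=r^{-1/2}\log^{5/2}r$ in

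$$M(r)-M(re^{-\alpha})\le n\alpha N(r)\le M(re^\alpha)-M(r).\qquad\square$$

## 7 A geometric estimate of $D_K$, proof of Theorem 1

We regard the determinant in (2) as an antisymmetric solution of the Helmholtz equation in many variables. Antisymmetry forces it to grow at a definite rate along parallel surfaces. On distant surfaces, its size is limited by the diameter. Comparing the two gives a bound on $K$.

In this section $K$ is any compact set, and constants may depend on $\theta\in(0,\pi)$. Note that $\Re\sqrt{\xi^2-e^{2i\theta}}$ is strictly increasing in $\xi\ge0$ and equals $\sin\theta$ at $\xi=0$.

Fix $\delta,t_0>0$ and a smooth convex body $\Omega\subset(\operatorname{ch}K)_\delta$ containing $K$ in its interior. For $0\le t\le t_0$, let $\Gamma_t=\partial(\Omega_t)$. Let $\kappa_1(t)^2\le\kappa_2(t)^2\le\dots$ be the eigenvalues of $-\Delta_{\Gamma_t}$. The operator $\Lambda_t=(-\Delta_{\Gamma_t}-\lambda^2)^{1/2}$ has eigenvalues $b_j(t)=\sqrt{\kappa_j(t)^2-\lambda^2}$. Both $\Re b_j$ and $|b_j|$ are comparable to $r+\kappa_j$.

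**Lemma 5** *Let $(\Delta+\lambda^2)u=0$ in $\mathbf R^n$ and $f=u|_{\Gamma_t}$. Let $\partial_nu$ be the exterior normal derivative. Then, uniformly for $0\le t\le t_0$,*

$$\Re(\partial_nu,f)\ge(1-C/r)\,\Re(\Lambda_tf,f).$$

*Proof:* Let $\tau$ be the interior distance to $\Gamma_t$. Let $\chi(\tau)$ be a cut-off function supported in a collar and equal to $1$ near $\tau=0$. Set $v=e^{-\tau\Lambda_t^*}f$. By Green's formula,

$$(\partial_nu,f)=\int_{\Omega_t}\nabla u\cdot\nabla(\chi\bar v)-\lambda^2\chi u\bar v,\qquad(\Lambda_tf,f)=\int_{\mathbf R_+\times\Gamma_t}\nabla(\chi u)\cdot\nabla\bar v-\lambda^2\chi u\bar v.$$

The second integral is taken in the product metric, which differs from the Euclidean one by $O(\tau)$. Also $\chi'=O(\tau)$. So the difference $X$ of the two expressions satisfies

$$|X|\le C\,\big\||\nabla u|+r|u|\big\|_{L^2(\Omega_t)}\,\big\|\tau(|\nabla v|+r|v|)\big\|_{L^2(\mathbf R_+\times\Gamma_t)}.$$

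We have $(\partial_nu,f)=\|\nabla u\|^2-\lambda^2\|u\|^2$ and $e^{2i\theta}\ne1$, so the first norm is at most $C|(\partial_nu,f)|^{1/2}$. Expanding $f$ in eigenfunctions and using $|b_j|^2/(\Re b_j)^3\le C/r$, we bound the second norm by $Cr^{-1/2}\|f\|$.

Put $Y=\Re(\Lambda_tf,f)$. Then $\|f\|^2\le CY/r$ and $|(\Lambda_tf,f)|\le CY$. Thus $|X|\le Cr^{-1}(Y+|X|)^{1/2}Y^{1/2}$, which gives $|X|\le CY/r$. $\square$

**Proposition 4** *For $0<\theta<\pi$,*

$$\limsup_{r\to\infty}\frac{\log D_K(re^{i\theta})}{r^n}\le\frac4{(n-2)!}\int_0^\infty[g_K(\nu,\theta)]_+\,\nu^{n-2}\,d\nu.$$

*Consequently, $A(K)\le A^*(K)$.*

*Proof:* Let $x=(x_1,\dots,x_p)$, $p\le C_0r^{n-1}$, realize $D_K(\lambda)$. For $y,z\in(\mathbf R^n)^p$ set

$$F(y,z)=\det\big(\Phi(\lambda(y_i-z_k))\big),\qquad I(t)=\int_{\Gamma_t^{2p}}|F|^2.$$

The function $F$ solves the Helmholtz equation in each of its $2p$ variables. It is antisymmetric in $y$ and in $z$.

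On antisymmetric functions of $p$ variables, the sum of the $p$ copies of $\Re\Lambda_t$ is bounded below by $\sum_{j\le p}\Re b_j(t)$. By convexity, the area element of $\Gamma_t$ increases with $t$. Lemma 5, applied in each variable, therefore gives

$$I'(t)\ge4(1-C/r)\sum_{j\le p}\Re b_j(t)\;I(t).\tag{10}$$

Since $|\Phi(\lambda\xi)|\le e^{|\xi|\Im\lambda}$ for $\xi\in\mathbf R^n$, we also have

$$I(t_0)\le C^p(p!)^2\exp\big(2p(a+2\delta+2t_0)\Im\lambda\big).\tag{11}$$

We next compare $F(x,x)$ with $I(0)$. Let $u$ solve the Helmholtz equation, and let $u_0$ be the harmonic function in $\Omega$ with the same boundary values. Then $u=u_0+\lambda^2(-\Delta_D-\lambda^2)^{-1}u_0$, with $\Delta_D$ the Dirichlet Laplacian. So $\|u\|_{L^2(\Omega)}\le C\|u_0\|_{L^2(\Omega)}\le C\|u\|_{L^2(\Gamma_0)}$. By interior estimates, $\sup_K|u|\le r^C\|u\|_{L^2(\Gamma_0)}$. Using this in each variable, we get

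$$D_K(\lambda)^2=|F(x,x)|^2\le r^{Cp}I(0).\tag{12}$$

Define $\nu_j$ by $j=2\nu_j^{n-1}/(n-1)!$. Since $\kappa_j(t)\le C\nu_j=O(r)$ for $j\le C_0r^{n-1}$, the estimates (10)–(12) imply

$$\log D_K(\lambda)\le2\sum_{j\le C_0r^{n-1}}\Big[\Big(\frac a2+\delta\Big)\Im\lambda-\int_0^{t_0}\big(\Re b_j(t)-\Im\lambda\big)\,dt\Big]_++O(r^{n-1}\log r).$$

The area of $\Gamma_t$ does not exceed that of the sphere of radius $\varrho(t+\delta)$. By Weyl's law, $\liminf_j\kappa_j(t)/\nu_j\ge1/\varrho(t+\delta)$. The points $\nu=\nu_j/r$ have density $2r^{n-1}\nu^{n-2}/(n-2)!$. Using dominated convergence in $t$, we find that the upper limit in the proposition is at most

$$\frac4{(n-2)!}\int_0^{C}\Big[\Big(\frac a2+\delta\Big)\sin\theta-\int_\delta^{\delta+t_0}\Big(\Re\sqrt{\nu^2\varrho(t)^{-2}-e^{2i\theta}}-\sin\theta\Big)dt\Big]_+\nu^{n-2}\,d\nu,$$

where $C$ depends only on $C_0$ and $n$. Let $t_0\to\infty$ and $\delta\to0$. The last assertion follows from Fatou's lemma, since $\log D_K\le Cr^n$ uniformly in $\theta$. $\square$

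*Proof of Theorem 1:* The operator $P$ is supported in $K'=(\operatorname{ch}K)_\delta$, which has the cone property. Theorem 2(a) and Proposition 4 give $\limsup(M-\Theta)/r^n\le A^*(K')$. As $\delta\to0$, $g_{K'}$ decreases to $g_K$. The integrals are finite by the comparison below, so $A^*(K')\to A^*(K)$.

It remains to compare $A^*(K)$ with the constant of a ball. We have

$$\partial_R\big(-\nu\rho(Re^{i\theta}/\nu)\big)=\sqrt{\nu^2R^{-2}-e^{2i\theta}},$$

and $-\nu\Re\rho(Re^{i\theta}/\nu)=R\sin\theta+o(1)$ as $R\to\infty$. So if $\varrho(t)=a/2+t$, then $g_K=-\nu\Re\rho(ae^{i\theta}/2\nu)$. The substitution $z=ae^{i\theta}/2\nu$ then gives $A^*(K)=c_n(a/2)^n$.

In general, Cauchy's formula expresses the surface area of $(\operatorname{ch}K)_t$ as a constant times the mean volume of its projections onto hyperplanes. These projections have diameter at most $a+2t$. The isodiametric inequality in $\mathbf R^{n-1}$ gives $\varrho(t)\le a/2+t$, and hence $A^*(K)\le c_n(a/2)^n$.

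If $\varrho(t)=a/2+t$ for some $t>0$, all these projections are balls of diameter $a+2t$. The support function of $K$, minus $a|\xi|/2$, is then linear on each hyperplane. Since $n\ge3$, it is linear, and $\operatorname{ch}K$ is a ball. Otherwise $\varrho(t)<a/2+t$ for all $t>0$, and the inequality for $A^*(K)$ is strict. $\square$

## 8 Proof of Theorem 3

We recall some facts about the unit sphere with Dirichlet conditions, see [S, Theorem 1 and §7] and [O]. Its resonances are the zeros of $H^{(1)}_\nu$, $\nu=l+n/2-1$, with multiplicity $m(l)$. There are $\nu-1/2$ such zeros, and they satisfy $0.66-o(1)\le|\lambda|/\nu\le1+o(1)$. Their counting function is

$$N_{S^{n-1}}(r)=(c_n-2\tau_n)r^n+o(r^n),\qquad\tau_n=(2\pi)^{-n}\operatorname{vol}^2B(0,1).$$

We construct a black box in which the harmonics of degree $l$ scatter as those of degree $l+2q$ do for the sphere. Here $q=q(l)\ge0$ is a prescribed integer.

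For each harmonic of degree $l$ in an orthonormal basis, supplement the radial profile $u(t)$, $t>1$, by unknowns $y_0,\dots,y_{q-1}\in\mathbf C$, and put $y_q=0$. The squared norm is

$$\int_1^\infty|u|^2t^{n-1}dt+\sum_{k=0}^{q-1}\frac{|y_k+y_{k+1}|^2}{2(\nu+2k+1)}.$$

Let $P$ be the direct sum of the operators defined by the closed forms

$$\int_1^\infty\Big(|u'|^2+\frac{l(l+n-2)}{t^2}|u|^2\Big)t^{n-1}dt+l|y_0|^2+\sum_{k=1}^{q-1}2(\nu+2k)|y_k|^2,\qquad u(1)=y_0.$$

Then $P\ge0$, and $P=-\Delta$ in $|x|>1$. If the constraint $u(1)=y_0$ is dropped, the form splits into a Neumann form and a finite-dimensional one. The eigenvalues of the latter, numbered by $k\ge0$, are at least $c(l+k)^2$. By the min-max principle, $N^\sharp(r)=O(r^n)$, and the black box hypotheses hold.

Let $u=t^{1-n/2}\mathcal C_\nu(\lambda t)$, where $\mathcal C$ is a fixed linear combination of $H^{(1)}$ and $H^{(2)}$. Put $z_k=\lambda(y_k+y_{k+1})/(2(\nu+2k+1))$. For $q\ge1$, the interior part of the equation $(P-\lambda^2)(y,u)=0$ reads

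$$ly_0-u'(1)=\lambda z_0,\qquad2(\nu+2k)y_k=\lambda(z_{k-1}+z_k),\quad1\le k<q.$$

Since $u'(1)=l\,\mathcal C_\nu(\lambda)-\lambda\,\mathcal C_{\nu+1}(\lambda)$, we get $y_0=\mathcal C_\nu(\lambda)$ and $z_0=\mathcal C_{\nu+1}(\lambda)$. The sequence $y_0,z_0,y_1,\dots,y_q$ obeys the Bessel recurrence $\mathcal C_{\mu-1}+\mathcal C_{\mu+1}=2\mu\,\mathcal C_\mu/\lambda$. So the condition $y_q=0$ means $\mathcal C_{\nu+2q}(\lambda)=0$. The scattering matrix on these harmonics is therefore

$$-H^{(2)}_{\nu+2q}(\lambda)\big/H^{(1)}_{\nu+2q}(\lambda).$$

The argument of $H^{(1)}_\mu$ increases on the positive axis. Hence $\sigma\le0$ there.

Now choose $L_0\ge n$ and $L_i>2L_{i-1}$ with $L_i/L_{i-1}\to\infty$. If $2L_{i-1}<\nu\le L_i$, let $q$ be the largest integer with $\nu+2q\le L_i$. For all other $\nu$, let $q=0$.

Take $r=(1+\alpha)L_i$, with $0<\alpha<1/4$ fixed and $i$ large. Each harmonic with $\nu\le L_i$ contributes $2q$ more resonances to $|\lambda|\le r$ than it does for the sphere. Those with $L_i<\nu\le2L_i$ contribute the same number as for the sphere. Those with $\nu>2L_i$ contribute none for the sphere. Hence

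$$N(r)\ge N_{S^{n-1}}(r)+\sum_{\nu\le L_i}2q(l)\,m(l)=(c_n-2\tau_n)r^n+\frac2{n!}L_i^n+o(r^n).$$

Letting $\alpha\to0$, we obtain $\limsup N(r)/r^n\ge c_n+2(1/n!-\tau_n)$. This exceeds $c_n$, because by the duplication formula

$$n!\,\tau_n=\frac{\Gamma((n+1)/2)}{\sqrt\pi\,\Gamma(n/2+1)}<1.\qquad\square$$

## References

[C] T. J. Christiansen, Schrödinger operators and the distribution of resonances in sectors, *Anal. PDE* 5 (2012); arXiv:1012.3767.

[CH] T. Christiansen and P. D. Hislop, The resonance counting function for Schrödinger operators with generic potentials, *Math. Res. Lett.* 12 (2005).

[Cu] T. Cunningham, Schrödinger operators with generic potentials achieve maximal resonance density, arXiv:2606.09358.

[DN] T.-C. Dinh and V.-A. Nguyên, Distribution of scattering resonances for generic Schrödinger operators, arXiv:1709.06375.

[DV] T.-C. Dinh and D.-V. Vu, Asymptotic number of scattering resonances for generic Schrödinger operators, *Comm. Math. Phys.* 326 (2014); arXiv:1207.4273.

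[DZ] S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[MP] V. Mehrmann and F. Poloni, Doubling algorithms with permuted Lagrangian graph bases, *SIAM J. Matrix Anal. Appl.* 33 (2012).

[M] R. Melrose, Polynomial bound on the distribution of poles in scattering by an obstacle, *Journées EDP*, 1984.

[O] F. W. J. Olver, The asymptotic expansion of Bessel functions of large order, *Philos. Trans. Roy. Soc. London A* 247 (1954).

[Sj] J. Sjöstrand, Weyl law for semi-classical resonances with randomly perturbed potentials, *Mém. Soc. Math. Fr.* 136 (2014); arXiv:1111.3549.

[SjZ] J. Sjöstrand and M. Zworski, Complex scaling and the distribution of scattering poles, *J. Amer. Math. Soc.* 4 (1991).

[S] P. Stefanov, Sharp upper bounds on the number of the scattering poles, *J. Funct. Anal.* 231 (2006); arXiv:math/0412536.

[V] G. Vodev, Sharp bounds on the number of scattering poles for perturbations of the Laplacian, *Comm. Math. Phys.* 146 (1992).

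[Z1] M. Zworski, Distribution of poles for scattering on the real line, *J. Funct. Anal.* 73 (1987).

[Z2] M. Zworski, Sharp polynomial bounds on the number of scattering poles, *Duke Math. J.* 59 (1989).

[Z3] M. Zworski, Sharp polynomial bounds on the number of scattering poles of radial potentials, *J. Funct. Anal.* 82 (1989).
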